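\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{dfn}[prp]{Definition}
\newtheorem{lmm}[prp]{Lemma}
\newcommand{\cB}{{\cal B}} \newcommand{\cD}{{\cal D}} \newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}} \newcommand{\cN}{{\cal N}} \newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}} \newcommand{\cW}{{\cal W}}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\PP}{\mathbb{P}} \newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\rm mix}} \newcommand{\trel}{t_{\rm rel}}
\newcommand{\tin}{t_{\rm in}} \newcommand{\tout}{t_{\rm out}}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\qed\par\medskip}

\title{A short proof of the exponential law for the transition time\\
of the metastable kinetic Ising model in a vanishing field}
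\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single spin flip dynamics for the planar Ising model below the
critical temperature, with a small field $h>0$, in a Wulff shaped box of
size of order $1/h$ with minus boundary conditions. Gaudillière, Milanesi
and Vares proved that this system stays in a metastable state until an
asymptotically exponential time, at which it is in equilibrium. We give a
shorter proof of their full theorem. Local relaxation times are bounded by
iterating one elementary inequality between $\ell^2$ norms. The same
inequality separates the spectral gap from the rest of the spectrum, and
the exponential law follows. The proof needs no flows, capacities,
quasi-stationary measures or restricted dynamics, and it does not require
the dynamics to be monotone.
\par\bigskip\noindent
{\it MSC 2020:} primary: 82C20; secondary: 60J27, 60K35.
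\par\smallskip\noindent
{\it Keywords:} Metastability, kinetic Ising model, exponential law,
trace process, Poincaré inequality.
\end{abstract}

\section{Model and results}

\subsection{The kinetic Ising model in a Wulff box}

Let $U\subset\Z^2$ be finite, $\omega\in\{-1,+1\}^{\Z^2}$ and
$h\in\mathbb R$. The Gibbs measure $\mu_{U,\omega,h}$ lives on the
configurations $\sigma$ equal to $\omega$ outside $U$, and gives them
probabilities proportional to
$$
 \exp\Biggl\{\frac\beta2
 \sum_{\substack{\{x,y\}\cap U\ne\emptyset\\ \|x-y\|_1=1}}\sigma(x)\sigma(y)
 +\frac{\beta h}2\sum_{x\in U}\sigma(x)\Biggr\}.
$$
We fix $\beta>\beta_c$. We write $\mu_\pm$ for the two pure phases in zero
field, $m$ for the spontaneous magnetization and $\tau$ for the surface
tension, normalized so that an interface with normal $\bf n$ costs
$e^{-\beta\tau({\bf n})}$ per unit length. For a curve $\pi$ we set
$\cW(\pi)=\int_\pi\tau$. Let $W$ be the dilate of area one of the symmetric
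convex body
$\{x: x\cdot{\bf n}\le\tau({\bf n})\hbox{ for all unit }{\bf n}\}$, and let
$w=\cW(\partial W)$. A {\it Wulff shape of size} $t$ is a translate of $tW$.
The free energy of a Wulff droplet of size $B/h$ is $\phi(B)/h$, where
$$
 \phi(B)=wB-mB^2=A-m(B-B_c)^2,\qquad B_c=\frac w{2m},\qquad A=\frac{w^2}{4m}.
$$

For $h>0$, $z\in\Z^2$ and $B>0$ put $\Lambda(z,B)=(z+BW/h)\cap\Z^2$, and
put $\Lambda(z,0)=\emptyset$. We fix $B_{\max}>2B_c$ and set
$$
 \Lambda=\Lambda(0,B_{\max}),\qquad \mu=\mu_{\Lambda,-,h}.
$$
We call $\Omega$ the set of configurations equal to $-1$ outside $\Lambda$,
and write $\mu_\cG=\mu(\cdot\,|\,\cG)$ for $\cG\subset\Omega$.

Let $\sigma^x$ be $\sigma$ with the spin at $x\in\Lambda$ reversed. The
process $X$ jumps from $\sigma$ to $\sigma^x$ at rate $r(\sigma,x)$. Our
only assumptions are
\begin{equation}\label{rates}
 \mu(\sigma)r(\sigma,x)=\mu(\sigma^x)r(\sigma^x,x),\qquad
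 0<r_{\min}\le r(\sigma,x)\le r_{\max},
\end{equation}
with bounds that do not depend on $h$. We denote the semigroup by $P_t$, and
by $\tmix$ the first time at which
$\max_\sigma\|P_t(\sigma,\cdot)-\mu\|_{\rm TV}\le1/e$.

\subsection{Earlier work on metastability}

Since $\phi$ has its maximum at $B_c$, droplets smaller than $B_c/h$ tend to
vanish and larger ones tend to grow. The minus phase should thus survive
until a fluctuation of probability about $e^{-\beta A/h}$ creates a critical
droplet. Schonmann and Shlosman~\cite{SS} established this picture at every
subcritical temperature, and found the logarithmic asymptotics of the
relaxation time in infinite volume.

The pathwise approach of~\cite{CGOV,OV} asks for more: the transition time
should be asymptotically exponential, and time averages should be stable
until it occurs. Gaudillière, Milanesi and Vares~\cite{GMV} proved this in
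the box $\Lambda$. They bound the relaxation times of two restricted
dynamics by building random paths from block updates, after
Sinclair~\cite{Sin} and Martinelli~\cite{Mar}. They then estimate a soft
capacity from both sides and apply the general theory of~\cite{BGM}, which
extends~\cite{BG} and was developed for this purpose. In zero field, much
finer bounds on relaxation within a phase are now known~\cite{GS,GG}. We
will not need them.

\subsection{The pathwise theorem}

Contours are defined with the splitting rule of~\cite[Section 3.1]{DKS}.
Equivalently, we add the same diagonal to every face of $\Z^2$. Adjacency,
paths and {\it clusters} of equal spins refer to the resulting triangular
lattice, and contours are the interfaces between clusters. A contour is
{\it external} if no other contour surrounds it. The sites enclosed by the
external contours are exactly those outside the infinite minus cluster.

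Fix $0<b<1/4$. As in~\cite{SS}, a contour is {\it vertebrate} if it encloses
more than $h^{-2b}$ sites, and $\cI$ is the event that there is no such
contour. The next two sets are those of~\cite{GMV}.

\begin{dfn}
Let $B_c<B_+<2B_c$ and $B_-=2B_c-B_+$. A configuration belongs to $\cR$ if
its vertebrate contours can be covered by at most $h^{-(1-b/2)}$ disjoint
Wulff shapes whose sizes add up to less than $B_+/h$. It belongs to
$\cS(B)$ if one of its external contours encloses a Wulff shape of size
$B/h$. We set $\cS=\cS(B_-)$ and $\cS(0)=\Omega$.
\end{dfn}

Take two Poisson clocks of rate $\lambda$, independent of each other and of
$X$. The {\it transition time} $T$ is the first ring of the first clock at
which $X\in\cS$. We call $T'$ the first ring of the second clock at which
$X\in\cR$, and $T_{\rm out}$ the exit time from $\cR\cup\cS$. (In~\cite{GMV}
these are $T_{\lambda_\cS}$, $T_{\kappa_\cR}$ with $\kappa=\lambda$, and
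$T_{{\cal X}^c}$.) Time averages are denoted by
$$
 A_\theta(t,f)=\frac1\theta\int_t^{t+\theta}f(X(u))\,du .
$$

\begin{thm}[Gaudillière, Milanesi and Vares]\label{main}
Let $\beta>\beta_c$, $B_{\max}>2B_c$, $0<b<1/4$, and let $\epsilon>0$ be
small enough. Put $\delta=\epsilon/20$, $\delta'=\epsilon/2$,
$$
 \lambda=e^{-\epsilon/h},\qquad \theta=e^{(\beta A/2+\delta')/h},
$$
and take any $B_+>B_c$ with $\beta(A-\phi(B_+))<\delta$. There is $h_0>0$
such that the following statements hold for all observables
$f:\Omega\to\mathbb R$ and starting measures $\nu$, both of which may depend
on $h$.
\begin{itemize}
\item[i.] For $\nu=\mu_\cR$ we have
\begin{gather}
 \lim_{h\to0}\PP_\nu(T>u\,\tmix)=e^{-u},\qquad u>0,\label{explaw}\\
 \lim_{h\to0}\PP_\nu\Bigl(\theta<T,\
 \sup_{t<T-\theta}|A_\theta(t,f)-\mu_\cR(f)|\le\|f\|_\infty e^{-\delta/h}\Bigr)=1.
 \label{averages}
\end{gather}
\item[ii.] For every $\nu$ and $h<h_0$ we have
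$|\EE_\nu[f(X(T))]-\mu(f)|\le\|f\|_\infty e^{-\delta/h}$.
\item[iii.] The limits \eqref{explaw} and \eqref{averages} hold whenever
$\PP_\nu(T'<T\wedge T_{\rm out})\to1$.
\end{itemize}
Moreover $h\ln\tmix\to\beta A$.
\end{thm}

\noindent{\bf Comments:}
\begin{itemize}
\item[i.] The statement is Theorem~1 of~\cite{GMV}, together with their
asymptotics for $\tmix$. The proof is shortened in three ways. First, we use
the traces of $X$ on $\cR$ and $\cS$ in place of its restrictions. No path
then has to stay in these sets, and the flows are replaced by
Lemma~\ref{transfer}. Second, one zero field argument, which uses no free
energy estimate, gives relaxation within either phase (Lemma~\ref{phase}).
Third, a bound on the second nonzero eigenvalue (Proposition~\ref{third})
replaces the capacity estimates and the theory of~\cite{BGM}.
\item[ii.] To pass from the relaxation time to $\tmix$, Section~5.1
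of~\cite{GMV} appeals to the monotonicity of the dynamics. This holds for
the usual rates but does not follow from~\eqref{rates}. We use monotonicity
for Gibbs measures only. On the other hand, we do not recover the bounds
of~\cite{GMV} on restricted dynamics and soft capacities, which are not part
of the theorem.
\item[iii.] Several ideas are inherited. Moving an interface through thin
blocks is due to Martinelli~\cite{Mar}. The use of Wulff annuli, and the
conditioning that controls them in Lemma~\ref{step}, come
from~\cite[Section 3.5]{SS} and~\cite{GMV}. From~\cite{GMV} we also take
blocks that depend on the configuration, and the use of Bonnesen's
inequality outside $\cR\cup\cS$. Traces were used in metastability
in~\cite{BL,BG,BGM}, and the role of isolated small eigenvalues is
classical, see~\cite{BEGK}. Time averages are handled by the usual second
moment method, see~\cite{OV}.
\end{itemize}

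Section~\ref{tools} collects the tools. Section~\ref{exit} bounds the escape
time from below, Section~\ref{relax} bounds the local relaxation times from
above, and Section~\ref{end} proves the theorem.

\section{Tools and notation}\label{tools}

The field $h$ is always small enough, and $o(\cdot)$ refers to $h\to0$ with
the other parameters fixed. The positive constants $c,C$ depend only on
$\beta$, $B_{\max}$, $b$, $r_{\min}$ and $r_{\max}$. Distances and diameters
are taken in the supremum norm. We write
$$
 \|f\|_\cG^2=\mu(\one_\cG f^2),\qquad
 \cD(f)=\frac12\sum_{\sigma,x}\mu(\sigma)r(\sigma,x)\bigl[f(\sigma^x)-f(\sigma)\bigr]^2 .
$$

\subsection{Equilibrium inputs}

We use the standard consequences of the FKG inequality: $\mu_{U,\omega,h}$
increases stochastically with $\omega$ and $h$, and $\mu_{U,\pm,0}$
converges monotonically to the ergodic measure $\mu_\pm$ as $U$ grows. We
also quote four results, all of which are inputs of~\cite{GMV} as well. None
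of them concerns the dynamics. Below, $D=\Lambda(z,B_D)$ with a fixed
$0<B_D\le B_{\max}$, and $\mu^D=\mu_{D,-,h}$.

\begin{itemize}
\item[(E1)] \cite[Theorem 1]{CCS} Under $\mu_+$, the sites $x$ and $y$ lie
in the same minus cluster with probability at most $Ce^{-c\|x-y\|}$.

\item[(E2)] \cite[Lemma 10.1]{Pfi}, see \cite{Iof,PV} for all
$\beta>\beta_c$. Let $\pi_1,\dots,\pi_k$ be closed polygons with vertices on
the dual lattice. Under $\mu_{D,-,0}$, the probability that there are
distinct contours $\Gamma_1,\dots,\Gamma_k$, with $\Gamma_i$ visiting the
vertices of $\pi_i$ in cyclic order, is at most
$\exp\{-\beta\sum_i\cW(\pi_i)\}$.

\item[(E3)] \cite[Lemma 3.4.3]{SS} Fix $0<\zeta<B$ with $B+\zeta\le B_D$.
Let $E(B,\zeta)$ be the event that there is exactly one external vertebrate
contour, and that it surrounds $z+(B-\zeta)W/h$ and lies in
$z+(B+\zeta)W/h$. Then
$$
 \mu^D(E(B,\zeta))\ge\mu^D(\cI)\,e^{-(\beta\phi(B)+o(1))/h}.
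$$

\item[(E4)] Bonnesen's inequality, \cite[Section 2.5]{DKS}. Let $P$ be a
bounded simply connected polygonal domain of area $|P|$. Let $\tin(P)$ be
the size of the largest Wulff shape inside $P$, and $\tout(P)$ that of the
smallest one containing $P$. For $t=\tin(P)$ and $t=\tout(P)$, and so by
convexity for all $t$ in between,
$$
 \cW(\partial P)\ge\frac w2\Bigl(\frac{|P|}t+t\Bigr)\ge w\sqrt{|P|}.
$$
\end{itemize}

If two Wulff shapes $W_1,W_2$ share a point $y$, both lie in $W_1+W_2-y$, a
Wulff shape whose size is the sum of theirs. So a finite cover by Wulff
shapes can be {\it merged} into a disjoint one with the same total size and
no more shapes. In particular $\tout$ is subadditive on connected unions.

\subsection{Frozen clusters and thin blocks}\label{blocks}

Given $V\subset\Z^2$, a sign $s$ and a configuration $\sigma$, call
{\it frozen} the $s$-clusters that are not contained in $V$. Let
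$U=U^s_V(\sigma)$ be the set of sites of $V$ that are neither in a frozen
cluster nor adjacent to one. All other $s$-clusters lie in $U$, and every
site outside $U$ and adjacent to $U$ has spin $-s$. Changing spins in $U$
changes neither the frozen clusters nor $U$. Hence, under a Gibbs measure
and given $U$ and the spins outside it, the free spins in $U$ follow a Gibbs
measure with boundary condition $-s$ on $U^c$.

Now fix $\eta>0$, and put $d=1\wedge\frac\eta{5\beta}$ and
$a=\lfloor d/h\rfloor$. For $0\le j<a$ let $L_j$ be the set of sites of
$\Lambda$ whose first coordinate is in $j+a\Z$. We have $|L_j|\le C/(dh)$.
A set $\Delta\subset\Lambda$ is {\it thin} if $|\Delta\cap L_j|\le a$ for
some $j$. Each $\Lambda\setminus L_j$ is thin, and so is every subset of
$\Lambda$ with at most $a^2$ sites. Let $\Pi_\Delta f$ be the conditional
expectation of $f$ under $\mu$ given the spins outside $\Delta$. The next
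lemma is the canonical path bound of~\cite{Sin,Mar}.

\begin{lmm}\label{thin}
If $\Delta$ is thin, then $\|f-\Pi_\Delta f\|_\Omega^2\le e^{\eta/h}\cD(f)$.
\end{lmm}
\begin{pf}
Cut the plane into vertical strips of width $a$, each starting with a column
of $L_j$. Order $\Delta$ strip by strip, and row by row within a strip. At
most $2a+1$ nearest neighbour pairs join an initial segment to the rest of
$\Delta$: at most $a$ between strips, and at most $a+1$ in the current strip.

Fix the spins outside $\Delta$, take two independent Gibbs samples
$\sigma,\sigma'$, and exchange their first $k$ spins. This is a bijection on
pairs which changes weights by a factor at most $e^{2\beta(2a+1)}$. So the
configuration $\sigma_k$ obtained from $\sigma$ has density at most
$e^{2\beta(2a+1)}$ with respect to the Gibbs measure. Apply the
Cauchy--Schwarz inequality to
$f(\sigma')-f(\sigma)=\sum_k[f(\sigma_k)-f(\sigma_{k-1})]$ and average over
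the outside spins. This gives the claim with the constant
$|\Delta|e^{2\beta(2a+1)}/r_{\min}\le e^{\eta/h}$.
\end{pf}

For $\cG,\cG'\subset\Omega$ and $\alpha\ge0$, we say that
{\it $\cG$ leads to $\cG'$ at cost $\alpha$} if, uniformly in $f$,
\begin{equation}\label{leads}
 \|f\|_\cG^2\le e^{(\beta\alpha+o(1))/h}
 \Bigl(\|f\|_{\cG'}^2+e^{\eta/h}\cD(f)\Bigr).
\end{equation}
Costs add up along a chain whose length does not depend on $h$. If
polynomially many sets lead to $\cG'$ at cost $\alpha$, with a common $o(1)$,
then so does their union. If every cost larger than $\alpha$ is possible,
then so is $\alpha$.

\begin{lmm}\label{transfer}
Let $\Delta$ be thin. Partition $\Omega$ into cells such that configurations
in the same cell agree outside $\Delta$. If
$\mu(\cG'\,|\,{\cal C})\ge p\ge e^{-(\beta\alpha+o(1))/h}$ for every cell
$\cal C$ that meets $\cG$, then $\cG$ leads to $\cG'$ at cost $\alpha$.
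\end{lmm}
\begin{pf}
Draw $\sigma$ from $\mu$, and $\sigma'$ from $\mu$ conditioned on the cell
of $\sigma$. Then $\sigma'$ has law $\mu$ and
$\Pi_\Delta f(\sigma)=\Pi_\Delta f(\sigma')$, so
$$
 f(\sigma)^2\le3f(\sigma')^2+3(f-\Pi_\Delta f)^2(\sigma)+3(f-\Pi_\Delta f)^2(\sigma').
$$
Integrating over $\{\sigma\in\cG,\sigma'\in\cG'\}$ gives
$p\|f\|_\cG^2\le3\|f\|_{\cG'}^2+6e^{\eta/h}\cD(f)$.
\end{pf}

\subsection{Free energy estimates}

Follow a vertebrate contour $\Gamma$ from a starting vertex chosen by a
fixed rule. Mark that vertex, and mark a new one each time the distance from
the last mark reaches $h^{-b/2}$. The closed polygon $\hat\Gamma$ through the
marks is the {\it skeleton} of $\Gamma$. It satisfies
$\cW(\hat\Gamma)\ge ch^{-b}$ and has at most $Ch^{b/2}\cW(\hat\Gamma)$
vertices. Let $\cW(\sigma)$ be the sum of $\cW(\hat\Gamma)$ over the external
vertebrate contours of $\sigma$, let $v(\sigma)$ be the number of sites they
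enclose, and put
$$
 \Phi=\cW-hmv .
$$

\begin{lmm}\label{geometry}
Uniformly in $\sigma\in\Omega$, we have $h\Phi\ge\phi(h\sqrt v)-o(1)$.
Uniformly in $\sigma\notin\cR\cup\cS$, we have $h\Phi\ge A-o(1)$.
\end{lmm}
\begin{pf}
Since $hmv\le C/h$ and $\phi\le A$, we may assume $\cW(\sigma)\le C/h$. Put
each skeleton in general position by an arbitrarily small perturbation. Its
{\it pieces} are the components of its complement with odd winding number.
They are simply connected and their boundaries cover the skeleton exactly
once. Thus $\sum_P\cW(\partial P)=\cW(\sigma)$, where the sum is over the
pieces of all the skeletons.

Straightening the arcs of $\Gamma$ between marks moves points by at most
$Ch^{-b/2}$. So a point farther than this from $\hat\Gamma$ lies in a piece
of $\hat\Gamma$ if and only if $\Gamma$ encloses it. The other points have
area at most $Ch^{-b/2}\cW(\hat\Gamma)$. Hence $\sum_P|P|\ge v-o(h^{-2})$. By
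(E4), $\cW(\sigma)\ge w(\sum_P|P|)^{1/2}$, which proves the first claim.

If $\sigma\notin\cS$, the same comparison gives
$\tin(P)\le B_-/h+Ch^{-b/2}<B_c/h$. We can then use (E4) with
$t_P=\tout(P)\wedge(B_c/h)$ and get $\cW(\partial P)\ge hm|P|+wt_P/2$. So
$$
 \Phi\ge\frac w2\Bigl(\frac{B_c}h\wedge\sum_P\tout(P)\Bigr)-o(1/h).
$$
If also $\sigma\notin\cR$, the external vertebrate contours satisfy
$\sum_\Gamma\tout(\Gamma)\ge B_+/h$. Otherwise there would be at most
$B_+h^{b-1}$ of them, because $\tout(\Gamma)\ge h^{-b}$, and merging would
show that $\sigma\in\cR$. Now $\tout(\hat\Gamma)\ge(1-o(1))\tout(\Gamma)$,
and the closed pieces of $\hat\Gamma$ cover it. Therefore
$\sum_P\tout(P)\ge B_c/h$. The second claim follows since $wB_c/2=A$.
\end{pf}

The next bound is essentially contained in~\cite[Section 2.3]{SS}. We prove
it for the skeletons defined above.

\begin{lmm}\label{upper}
For every fixed real $\alpha$,
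$$
 \mu^D(h\Phi\ge\alpha)\le\mu^D(\cI)\,e^{-(\beta\alpha-o(1))/h}.
$$
Consequently, if $B_1-o(1)\le h\sqrt v\le B_2+o(1)$ on an event $F$, then
\begin{equation}\label{volume}
 \mu^D(F)\le\mu^D(\cI)\,e^{-(\beta\min\{\phi(B_1),\phi(B_2)\}-o(1))/h}.
\end{equation}
\end{lmm}
\begin{pf}
The second claim follows from the first, Lemma~\ref{geometry} and the
concavity of $\phi$. For the first, put $\mu^0=\mu_{D,-,0}$ and
$M=\frac12\sum_{x\in D}(\sigma(x)+m)$, so that $\mu^D$ is proportional to
$e^{\beta hM}\mu^0$. We have $\mu^0(M)=o(h^{-2})$, and $\mu^0(\cI)\to1$ by
(E1), spin reversal and FKG. Jensen's inequality gives
$\mu^0(\one_\cI e^{\beta hM})\ge e^{-o(1/h)}$. It remains to bound
$\mu^0(\one_{\{h\Phi\ge\alpha\}}e^{\beta hM})$.

Fix a small $\zeta>0$. The sum of $e^{-\zeta\beta\cW(\pi)}$ over all possible
skeletons $\pi$ is at most
$\sum_{k\ge1}(Ch^{-2}e^{-c\zeta h^{-b/2}})^k\le1/2$. Summing (E2) over
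families of skeletons therefore gives
\begin{equation}\label{surface}
 \mu^0\bigl(e^{(1-\zeta)\beta\cW}\bigr)\le2 .
\end{equation}

Next, tile all but $o(h^{-2})$ sites of $D$ with $O(1/h)$ squares $Q$ of side
$k=\lceil h^{-1/2}\rceil$. Call $Q$ {\it quiet} if all the plus clusters of
$\sigma|_Q$ have diameter at most $h^{-2b}$, which is $o(k)$. Set
$$
 Y_Q=\Bigl[\sum_{x\in Q}(\sigma(x)-m)\Bigr]_+
 +\one_{\{Q\ {\rm quiet}\}}\Bigl[\sum_{x\in Q}(\sigma(x)+m)\Bigr]_+,
 \qquad Y=\sum_QY_Q .
$$
In zero field, the mean of $Y_Q$ is $o(k^2)$ uniformly in the spins outside
$Q$. Indeed, the mean of the first term is largest under $\mu_{Q,+,0}$. This
measure can be coupled with $\mu_+$ with $o(k^2)$ disagreements on average,
and the ergodic theorem applies. For the second term, freeze the plus
clusters of $\sigma|_Q$ that meet the boundary layer of $Q$. If $Q$ is quiet,
the remaining set $U$ misses only $o(k^2)$ sites. The spins in $U$ have law
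$\mu_{U,-,0}$, which is dominated by $\mu_-$, and the ergodic theorem applies
again. Since $hY_Q\le C$, integrating one square at a time yields
\begin{equation}\label{bulk}
 \mu^0\bigl(e^{qhY}\bigr)\le(1+o(1))^{C/h}=e^{o(1/h)}
 \qquad\hbox{for each fixed }q>0.
\end{equation}

A square that is not quiet lies inside an external vertebrate contour or is
crossed by one. A contour $\Gamma$ crosses at most $C(1+\cW(\hat\Gamma)/k)$
squares, so the crossed squares have total volume at most
$C(k^2h^b+k)\cW=o(1/h)\cW$. Hence
$$
 hM\le hmv+\zeta\cW+hY+o(1/h).
$$
On $\{h\Phi\ge\alpha\}$, the bounds $hmv\le\cW-\alpha/h$ and $hmv\le C/h$ give
$hmv\le(1-3\zeta)(\cW-\alpha/h)+C\zeta/h$. Thus
$$
 \mu^0\bigl(\one_{\{h\Phi\ge\alpha\}}e^{\beta hM}\bigr)
 \le e^{-\beta((1-3\zeta)\alpha-C\zeta-o(1))/h}\,
 \mu^0\bigl(e^{(1-2\zeta)\beta\cW+\beta hY}\bigr).
$$
By Hölder's inequality, \eqref{surface} and \eqref{bulk}, the last factor is
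at most $e^{o(1/h)}$. Since $\zeta$ is arbitrary, we are done.
\end{pf}

\subsection{Traces and local relaxation times}

For a nonempty $\cG\subset\Omega$, the {\it local relaxation time}
$\trel(\cG)$ is the best constant in
\begin{equation}\label{poincare}
 \|f-\mu_\cG(f)\|_\cG^2\le\trel(\cG)\,\cD(f),\qquad f:\Omega\to\mathbb R .
\end{equation}
Note that $\cD$ is the Dirichlet form on the whole of $\Omega$. The
{\it trace} $X^\cG$ is obtained from $X$ by deleting the time spent outside
$\cG$. It is a Markov process, reversible for $\mu_\cG$. Its Dirichlet form
at $f$ is $\cD(\tilde f)/\mu(\cG)$, where $\tilde f$ is the harmonic
extension of $f$ to $\Omega$ (see~\cite{BL}). By~\eqref{poincare}, its
spectral gap is at least $1/\trel(\cG)$.

The following observation is a version of~\cite[Proposition 2.8]{BGM}.

\begin{lmm}\label{ring}
Consider the first ring of an independent rate $\lambda$ Poisson clock at
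which $X\in\cG$. For any starting measure, the law of $X$ at that time is
within $\lambda\trel(\cG)h^{-3}+e^{-1/h^2}$ of $\mu_\cG$ in total variation.
\end{lmm}
\begin{pf}
This is the law of $X^\cG$ at an independent exponential time of rate
$\lambda$. That time is less than $\trel(\cG)h^{-3}$ with probability at most
$\lambda\trel(\cG)h^{-3}$. At all later times the distance to $\mu_\cG$ is at
most $e^{-h^{-3}}(\min\mu)^{-1/2}$, and $\min\mu\ge e^{-C/h^2}$.
\end{pf}

\section{Lower bound for the escape time}\label{exit}

The process cannot enter or leave $\cR\setminus\cS$ without visiting the
bottleneck
$$
 \cB=(\cR\cup\cS)^c\cup
 \{\sigma\in\cS:\sigma\in\cR\hbox{ or }\sigma^x\in\cR\hbox{ for some }x\}.
$$

\begin{lmm}\label{neck}
We have $\mu(\cB)\le\mu(\cR)e^{-(\beta\phi(B_+)-o(1))/h}$ and
$\mu(\cR)\le e^{-(\beta|\phi(B_{\max})|-o(1))/h}$.
\end{lmm}
\begin{pf}
Suppose $\sigma^x\in\cR$. A contour of $\sigma$ that is not a contour of
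$\sigma^x$ is made of edges around $x$ and of parts of contours of $\sigma^x$
that touch these edges. So the vertebrate contours of $\sigma$ are covered by
the shapes of $\sigma^x$ and one more shape of size $O(h^{-2b})$ centred at
$x$. After merging we get $h\sqrt{v(\sigma)}\le B_++o(1)$. Also
$h\sqrt v\le B_+$ on $\cR$ and $h\sqrt v\ge B_-$ on $\cS$. The first bound now
follows from Lemmas~\ref{geometry} and~\ref{upper}, because $\cI\subset\cR$
and $\phi(B_-)=\phi(B_+)\le A$.

Since $\phi(0)=0<\phi(B_+)$, \eqref{volume} gives
$\mu(\cR)\le\mu(\cI)e^{o(1/h)}$. By (E3),
$\mu(\cI)\le e^{(\beta\phi(B)+o(1))/h}$ for every $0<B<B_{\max}$. Finally
$\phi(B_{\max})<0$.
\end{pf}

Under $\PP_\mu$, the mean number of jumps into $\cB$ per unit time is at most
$|\Lambda|r_{\max}\mu(\cB)$. So the hitting time $T_\cB$ of $\cB$ satisfies,
for $t\ge1$,
\begin{equation}\label{hit}
 \mu(\cR)\,\PP_{\mu_\cR}(T_\cB\le t)\le\PP_\mu(T_\cB\le t)\le Ch^{-2}t\,\mu(\cB).
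\end{equation}

\section{Upper bounds for local relaxation times}\label{relax}

We keep $\eta$, $d$ and $a$ from Section~\ref{blocks}. We take $\rho>0$
small, depending on $\eta$, and put $n=\lfloor\rho^2/h\rfloor$. A cluster is
{\it large} if its diameter exceeds $n$. For a sign $s$, let $\cN^s$ be the
set of configurations in which at most $\rho/h^2$ sites of $\Lambda$ are
within distance $n$ of a large $s$-cluster. Thus $\cN^+$ describes the minus
phase and $\cN^-$ the plus phase. We first bound $\trel(\cN^\pm)$, and then
show that $\cR$ leads to $\cN^+$ and $\cS$ leads to $\cN^-$.

\subsection{Within a phase}

\begin{lmm}\label{phase}
If $\rho$ is small enough, then $\trel(\cN^s)\le e^{3\eta/h}$ for both signs
$s$.
\end{lmm}
\begin{pf}
We replace the spins on the lines $L_j$ by a sample of the pure phase, and
then average over all the other spins.

Let $j$ be uniform in $\{0,\dots,a-1\}$, and let $\xi$ be independent of $j$
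with law $\mu_{-s}$. Let $V$ be the set of sites of $\Lambda$ within distance
$2n$ of $L_j$. It has at most $C\rho^2/(dh^2)$ sites, so it is thin. Given
$\sigma$ and $j$, obtain $\sigma'$ from $\sigma$ by resampling
$U=U_V^s(\sigma)$ from the {\it zero field} measure $\mu_{U,-s,0}$, coupled
monotonically with $\xi$ on $U$. Let $\sigma''$ equal $\xi$ on $L_j$ and
$\sigma'$ elsewhere. Let $H$ be the event that $\sigma'$ and $\sigma''$
differ in at most $12\rho/(dh)$ sites.

Fix $\sigma\in\cN^s$. All but $2\rho/h^2$ sites $x\in\Lambda$ are farther than
$n$ from the large $s$-clusters and farther than $2n$ from $\Lambda^c$. When
such an $x$ is in $L_j$, the square of radius $n-1$ around it lies in $U$.
Then $\sigma'(x)\ne\xi(x)$ with probability $o(1)$, by monotone convergence
to $\mu_{-s}$. Each site is in $L_j$ with probability $1/a$. So the mean
number of disagreements on $L_j$ is at most $3\rho/(dh)$, and $H$ has
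probability at least $3/4$.

The function $g_j=\Pi_{\Lambda\setminus L_j}f$ depends only on the spins in
$L_j$. So the law of $g_j(\sigma'')$ does not depend on $\sigma$. Let $\kappa$
be a median of this law. With probability at least $1/4$, $H$ occurs and
$|f(\sigma)-\kappa|\le|f(\sigma)-g_j(\sigma'')|$. Since $\sigma''=\sigma$
outside $V$, we obtain
\begin{equation}\label{median}
 (f(\sigma)-\kappa)^2\le12\,\EE\Bigl[(f-\Pi_Vf)^2(\sigma)
 +\one_H(f-\Pi_Vf)^2(\sigma'')+\one_H(f-g_j)^2(\sigma'')\Bigm|\sigma\Bigr].
\end{equation}

Now let $\sigma$ have law $\mu$, and condition on $j$. Resampling $U$ with
the field $h$ would preserve $\mu$, so the law of $\sigma'$ is at most
$e^{\beta h|V|}\mu$. Reversing one spin multiplies $\mu$ by at most
$e^{5\beta}$. Hence
$$
 \frac{\PP(H,\ \sigma''=\cdot\mid j)}{\mu(\cdot)}
 \le e^{\beta h|V|}\sum_{k\le12\rho/(dh)}\binom{|L_j|}ke^{5\beta k}
 \le\exp\Bigl\{\frac{C\rho\ln(1/\rho)}{dh}\Bigr\}\le e^{\eta/h}
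$$
for small $\rho$. Integrating \eqref{median} over $\cN^s$ and using
Lemma~\ref{thin} gives $\|f-\kappa\|_{\cN^s}^2\le36e^{2\eta/h}\cD(f)$.
Replacing $\kappa$ by $\mu_{\cN^s}(f)$ only decreases the left side.
\end{pf}

\subsection{Moving an interface}

Let $\cG^s(V_1,\dots,V_J)$ be the set of configurations in which every large
$s$-cluster is contained in one of the sets $V_1,\dots,V_J\subset\Z^2$. In
the next lemma only one of these sets changes. The others are arbitrary and
are left out of the notation. The three cases shrink a droplet, shrink a hole
and grow a droplet.

\begin{lmm}\label{step}
Fix $0\le B_1<B_2\le B_{\max}$ with $B_2^2-B_1^2<d^2$, and assume $B_1>0$ in
(a) and (b). Uniformly in the centres and in the omitted sets:
\begin{itemize}
\item[(a)] $\cG^+(\Lambda(z,B_2))$ leads to $\cG^+(\Lambda(z,B_1))$ at cost
$[\phi(B_1)-\phi(B_2)]_+$;
\item[(b)] $\cG^-(\Lambda(0,B_2))$ leads to $\cG^-(\Lambda(0,B_1))$ at cost $0$;
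\item[(c)] $\cG^-(\Lambda(z_1,B_1)^c)$ leads to $\cG^-(\Lambda(z_2,B_2)^c)$ at
cost $[\phi(B_2)-\phi(B_1)]_+$, provided that
$\Lambda(z_1,B_1)\subset\Lambda(z_2,B_2)$ and that
$\Lambda(z_2,B_3)\subset\Lambda$ for some fixed $B_3>B_2$.
\end{itemize}
\end{lmm}
\begin{pf}
In each case call $V$ the old set and $V'\subset V$ the new one. For a small
$\zeta>0$, let $V''\subset V'$ be $\Lambda(z,B_1-2\zeta)$,
$\Lambda(0,B_1-2\zeta)$ or $\Lambda(z_2,B_2+2\zeta)^c$, respectively. Then
$\Delta=\Lambda\cap(V\setminus V'')$ has at most $a^2$ sites, so it is thin.
With $U=U_V^s(\sigma)$, let the cell of $\sigma$ consist of the
configurations that agree with $\sigma$ outside $U\cap\Delta$. Since $U$ is
constant on a cell, the cells partition $\Omega$.

Let $\xi$ follow the Gibbs measure on $V\setminus V''$, with field $h$, spins
$s$ on $V''$ and spins $-s$ outside $V$. Let $p$ be the probability that all
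large $s$-clusters of $\xi$ lie in $V'$. Take $\sigma\in\cG^s(V)$ and draw
$\sigma'$ from $\mu$ conditioned on its cell. The large frozen clusters are
unchanged, and they lie in the omitted sets. The other $s$-clusters of
$\sigma'$ are those of the configuration $\omega$ equal to $\sigma'$ on $U$
and to $-s$ elsewhere. The law of $\omega$ is a Gibbs measure on
$U\cap\Delta$, and $\omega=-s$ at every site outside $(U\cap\Delta)\cup V''$.
(The set $V\setminus V''$ can leave $\Lambda$ only in (a), where $-s=-1$.) By
FKG, $s\omega$ is dominated by $s\xi$. So $\sigma'\in\cG^s(V')$ with
probability at least $p$. By Lemma~\ref{transfer}, it suffices to show that
$p\ge e^{-(\beta\alpha+C\zeta+o(1))/h}$, where $\alpha$ is the announced cost.

\smallskip\noindent
(a) Take $D=V$ and $E=E(B_1-\zeta,\zeta)$. Let $F\supset E$ be the event that
the infinite minus cluster avoids $V''$. Sample from $\mu^D(\cdot\,|\,F)$ and
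turn to plus the minus clusters that meet $V''$. These are the frozen minus
clusters for the set $(V'')^c$. Given them, the result has the law $\mu^D$
conditioned to be plus on a set containing $V''$, so it dominates $\xi$. The
external contours have not changed, and on $E$ all large plus clusters lie in
$V'$. Hence, by (E3) and \eqref{volume},
$$
 p\ge\frac{\mu^D(E)}{\mu^D(F)}\ge
 \exp\Bigl\{-\frac\beta h\Bigl(\phi(B_1-\zeta)
 -\min\{\phi(B_1-2\zeta),\phi(B_2)\}+o(1)\Bigr)\Bigr\}.
$$

\smallskip\noindent
(b) After reversing all spins, $p$ is the probability considered in (a), with
the field $-h$. It decreases if we raise the field to $h'=hB_c/B_{\max}$. In
units of $1/h'$, all the sizes involved are at most $B_c$. As $\phi$
increases on $[0,B_c]$, the bound of (a) for the field $h'$ gives
$p\ge e^{-(C\zeta+o(1))/h}$.

\smallskip\noindent
(c) Take $D=\Lambda(z_2,B_2+2\zeta)$ and $E=E(B_2+\zeta,\zeta)$. Let $H$ be
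the increasing event that no minus cluster of diameter more than $h^{-1/2}$
meets $\Lambda(z_2,B_2)$. Let $F\supset H$ be the event that no minus path
inside $\Lambda(z_1,B_1)$ has diameter more than $h^{-1/2}$. The event $F$
depends only on the spins in $\Lambda(z_1,B_1)$, where $\xi$ is plus. So
$p\ge\mu^D(H\,|\,F)=\mu^D(H)/\mu^D(F)$. Given an external contour, the spins
inside it dominate $\mu_+$, so (E1) gives $\mu^D(H)\ge\mu^D(E)/2$. On $F$, the
infinite minus cluster enters $\Lambda(z_1,B_1)$ only to depth
$O(h^{-1/2})$, so $h\sqrt v\ge B_1-o(1)$. By (E3) and \eqref{volume},
$$
 p\ge\exp\Bigl\{-\frac\beta h\Bigl(\phi(B_2+\zeta)
 -\min\{\phi(B_1),\phi(B_2+2\zeta)\}+o(1)\Bigr)\Bigr\},
$$
as required.
\end{pf}

\subsection{On the metastable and stable sides}

\begin{prp}\label{local}
For $0\le B\le B_c$,
$$
 \trel(\cR)\le e^{(\beta(A-\phi(B_+))+o(1))/h},\qquad
 \trel(\cS(B))\le e^{(\beta(A-\phi(B))+o(1))/h}.
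$$
\end{prp}
\begin{pf}
Suppose that $\cG$ leads to $\cN^s$ at cost $\alpha$. Applying \eqref{leads}
to $f-\mu_{\cN^s}(f)$ and using Lemma~\ref{phase}, we get
$\trel(\cG)\le e^{(\beta\alpha+3\eta+o(1))/h}$. As $\eta$ is arbitrary, we
only have to find the costs. We iterate Lemma~\ref{step} a number of times
that does not depend on $h$. Let $\zeta<\rho^2$ be small.

For $\sigma\in\cR$, each large plus cluster lies in one of the covering
shapes. At most $J=\lceil C/\rho^2\rceil$ shapes are big enough to hold such
a cluster, and all but the biggest have size less than $B_+/(2h)$, where
$B_+/2<B_c$. So $\cR$ is covered by polynomially many sets
$$
 \cG^+\bigl(\Lambda(z_1,B_++\zeta),\Lambda(z_2,B_c),\dots,\Lambda(z_J,B_c)\bigr).
$$
Using (a), shrink these boxes one after the other until they are too small to
hold a large cluster. The final set is contained in $\cN^+$. Since $\phi$
increases up to $B_c$ and decreases afterwards, the first box costs at most
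$A-\phi(B_++\zeta)$ and the others cost nothing. Thus $\cR$ leads to $\cN^+$
at cost $A-\phi(B_+)$.

For $\sigma\in\cS(B)$, let $y+BW/h$ be the enclosed shape, with $y=0$ if
$B=0$. In the norm whose unit ball is $W$, we have
$\|y\|_W\le(B_{\max}-B)/h+O(1)$. For a large $K$ and $0\le k\le K$, let $z_k$
be a lattice point nearest to $(1-k/K)y$, and put
$$
 B_k=(1-k/K)[B-2\zeta]_++(k/K)(B_{\max}-\zeta).
$$
By the triangle inequality, the boxes $\Lambda(z_k,B_k)$ increase with $k$,
and $\Lambda(z_k,B_k+\zeta/2)\subset\Lambda$. There are polynomially many
such sequences. The finite minus clusters of $\sigma$ lie in $\Lambda$ and
the infinite one avoids the first box, so
$$
 \sigma\in\cG^-\bigl(\Lambda,\Lambda(z_0,B_0)^c\bigr).
$$
Using (b), shrink the first set at no cost until it cannot hold a large
cluster. Then use (c) along the sequence of boxes, at a total cost of at most
$A-\phi(B_0)$. We end in $\cG^-(\Lambda(0,B_{\max}-\zeta)^c)$. There, at most
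$C\rho^2/h^2$ sites of $\Lambda$ are within distance $n$ of a large minus
cluster. Thus $\cS(B)$ leads to $\cN^-$ at cost $A-\phi(B)$.
\end{pf}

\subsection{On the whole space}

Let $0<\gamma\le\gamma'$ be the two smallest nonzero eigenvalues of minus the
generator of $X$, counted with multiplicity.

\begin{prp}\label{third}
We have $1/\gamma\le e^{(\beta A+o(1))/h}$ and
$1/\gamma'\le e^{(\beta A-c)/h}$ for some $c>0$.
\end{prp}
\begin{pf}
The first bound is Proposition~\ref{local} with $B=0$. For the second, the
idea is that a configuration is either close to the minus phase, or contains
a small droplet which lowers the barrier.

Take $\eta=\beta A/4$ and partition $\Omega$ according to the spins on $L_0$.
Each cell has probability at least $e^{-C|L_0|}\ge e^{-C/(dh)}$. By
Lemma~\ref{upper} and $\Phi\ge\cW-C/h$, there is a constant $M$ such that
$\cG=\{\cW\le M/h\}$ has conditional probability at least $1/2$ in every
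cell. By Lemma~\ref{transfer}, $\Omega$ leads to $\cG$ at cost $0$.

Let $\sigma\in\cG\setminus\cS(\rho^2)$. Every site of a large plus cluster is
within distance $Cn$ of the external contour $\Gamma$ around it. This contour
has diameter more than $n$, so its $Cn$-neighbourhood has at most
$Cn\cW(\hat\Gamma)$ sites, with a new constant $C$. These neighbourhoods have
at most $CM\rho^2/h^2$ sites in all. Since $M$ does not depend on $\rho$, we
get $\cG\subset\cN^+\cup\cS(\rho^2)$ for small $\rho$.

The span of the first three eigenfunctions contains some $f\ne0$ with mean
zero on both $\cN^+$ and $\cS(\rho^2)$. For this function,
$$
 \frac{\cD(f)}{\gamma'}\le\|f\|_\Omega^2
 \le e^{o(1/h)}\Bigl(\trel(\cN^+)+\trel(\cS(\rho^2))+e^{\eta/h}\Bigr)\cD(f).
$$
We conclude by Lemma~\ref{phase} and Proposition~\ref{local}, since
$3\eta<\beta A$ and $\phi(\rho^2)>0$.
\end{pf}

\section{Proof of the main result}\label{end}

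By Lemma~\ref{neck} and Proposition~\ref{third}, there is
$c_0\in(0,\beta A)$, independent of $B_+$, such that
$$
 \mu(\cR)\le e^{-c_0/h},\qquad 1/\gamma'\le e^{(\beta A-c_0)/h}.
$$
Take $\epsilon<c_0/10$, and the other parameters as in the theorem.
Proposition~\ref{local} and Lemma~\ref{neck} give
$$
 \trel(\cR)\vee\trel(\cS)\le e^{\delta/h},\qquad
 \mu(\cB)\le\mu(\cR)e^{-(\beta A-\delta)/h},\qquad
 \mu(\cS^c)\le2e^{-c_0/h}.
$$
Put $t_1=e^{(\beta A-2\delta)/h}$ and $t_2=e^{(\beta A+\delta)/h}$. Then
$\gamma t_2\to\infty$ and, by \eqref{hit},
\begin{equation}\label{nohit}
 \PP_{\mu_\cR}(T_\cB\le2t_1)\to0,\qquad\PP_\mu(T_\cB\le t_2)\to0 .
\end{equation}
Errors between measures are in total variation.

\subsection{Equilibrium at the transition time}

By Lemma~\ref{ring}, for any starting measure the law of $X(T)$ is within
$h^{-3}e^{-19\delta/h}+e^{-1/h^2}+\mu(\cS^c)$ of $\mu$. This is less than
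$e^{-\delta/h}/2$, which proves ii.

\subsection{The mixing time and the exponential law}

For $t\ge t_1$, the eigenvalues from $\gamma'$ on contribute at most
$e^{-\gamma't_1}(\min\mu)^{-1/2}=o(1)$ to $\nu P_t$. So, uniformly in $\nu$
and in $t\ge t_1$,
\begin{equation}\label{onemode}
 \nu P_t-\mu=e^{-\gamma(t-t_1)}(\nu P_{t_1}-\mu)+o(1).
\end{equation}
For $t\le2t_1$, the measure $\mu_\cR P_t$ gives mass $1-o(1)$ to $\cR$ by
\eqref{nohit}, and it is bounded by $\mu/\mu(\cR)$. Hence it equals
$\mu_\cR+o(1)$, and its distance to $\mu$ tends to one. Taking $\nu=\mu_\cR$
and $t=2t_1$ in \eqref{onemode}, we find $\gamma t_1\to0$. Now
\eqref{onemode} gives, for $t\ge t_1$,
\begin{equation}\label{mixture}
 \max_\sigma\|P_t(\sigma,\cdot)-\mu\|_{\rm TV}=e^{-\gamma t}+o(1),\qquad
 \mu_\cR P_t=e^{-\gamma t}\mu_\cR+(1-e^{-\gamma t})\mu+o(1).
\end{equation}
Therefore $\gamma\tmix\to1$. Since $t_1\ll1/\gamma\ll t_2$ and $\delta$ can
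be arbitrarily small, $h\ln\tmix\to\beta A$.

Fix $u>0$ and let $t=u\,\tmix$. Looking at the first ring of the clock, we
get $\PP_\mu(T>t_1)\le e^{-\lambda t_1}+\mu(\cS^c)\to0$. The Markov property
at time $t-t_1$ and \eqref{mixture} then give
$$
 \PP_{\mu_\cR}(T>t)\le e^{-u}+o(1).
$$
In the other direction, \eqref{mixture} shows that $X(t)\in\cR\setminus\cS$
with probability $e^{-u}+o(1)$. If this happens and $T\le t$, then $X$ visits
$\cB$ between $T$ and $T+t_2$, because $X(T)\in\cS$. By ii, the strong Markov
property and \eqref{nohit}, such a visit has probability $o(1)$. So
$\PP_{\mu_\cR}(T>t)\ge e^{-u}-o(1)$, and \eqref{explaw} holds for
$\nu=\mu_\cR$.

\subsection{Time averages}

Start from $\mu_\cR$, assume $\|f\|_\infty=1$, and put $g=f-\mu_\cR(f)$ and
$\theta_0=\theta e^{-2\delta/h}$. By \eqref{explaw}, $\theta<T\le t_2$ with
probability tending to one. The time spent in $\cS$ before $T$ has mean
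$e^{\epsilon/h}$. The time spent in $\cB$ before $t_2$ has mean at most
$t_2\mu(\cB)/\mu(\cR)\le e^{2\delta/h}$. Both means are $o(\theta_0)$. So, with
probability tending to one, the time spent outside $\cR$ before $T$ is at
most $\theta_0$.

The trace $X^\cR$ is stationary and its gap is at least $e^{-\delta/h}$. The
average of $g(X^\cR)$ over an interval of length $\theta_0$ therefore has
variance at most $2e^{\delta/h}/\theta_0$. By Chebyshev's inequality, the
probability that this average exceeds $e^{-2\delta/h}$ in absolute value on
one of the intervals $[k\theta_0,(k+1)\theta_0]\subset[0,t_2]$ is at most
$$
 \frac{t_2}{\theta_0}\cdot\frac{2e^{5\delta/h}}{\theta_0}
 =2e^{(10\delta-\epsilon)/h}\to0 .
$$
Outside these exceptional events, take $t<T-\theta$. The window
$[t,t+\theta]$ consists of whole intervals of this kind for the trace, at
most two partial ones, and a time at most $\theta_0$ spent outside $\cR$.
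Since $|g|\le2$,
\begin{equation}\label{seven}
 \sup_{t<T-\theta}|A_\theta(t,g)|\le e^{-2\delta/h}+6\theta_0/\theta=7e^{-2\delta/h}.
\end{equation}
This proves \eqref{averages} and completes i.

\subsection{Other starting measures}

Let $\nu$ be as in iii. By Lemma~\ref{ring}, $X(T')$ has law $\mu_\cR+o(1)$.
By the strong Markov property, the process restarted at $T'$ satisfies
\eqref{explaw}. With probability tending to one, its transition time
$\tilde T$ exceeds $\theta$ and it satisfies \eqref{seven}.

On the event $\{T'<T\wedge T_{\rm out}\}$ we have $T=T'+\tilde T$. On the
same event, $T'$ is at most the time spent in $\cR$ before $T'$ plus the time
spent in $\cS$ before $T$, and each of these has mean $1/\lambda$. So
$T'\le\theta_0=o(\tmix)$ with probability tending to one, and \eqref{explaw}
holds for $\nu$. Windows that start after $T'$ are controlled by
\eqref{seven}. For $t<T'$,
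$$
 |A_\theta(t,f)-A_\theta(T',f)|\le2T'/\theta\le2e^{-2\delta/h}.
$$
Since $9e^{-2\delta/h}\le e^{-\delta/h}$, \eqref{averages} holds for $\nu$ as
well. This proves Theorem~\ref{main}. \qed

\end{document}
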